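\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{SELF-SIMILARITY AND GROWTH RATE FOR THE COAGULATION EQUATION WITH DEGENERATE KERNELS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Smoluchowski's coagulation equation with a homogeneous kernel of degree $\lambda<1$ which is allowed to vanish, as it does on the diagonal for differential sedimentation. We prove that every nonzero continuous kernel satisfying the usual sublinear upper bound has a mass-conserving self-similar solution. No lower bound on the kernel is assumed. For a class of kernels vanishing on the diagonal, which contains the sedimentation kernels of degree less than one, we also prove that every solution other than the stationary Dirac masses carries its mass at sizes of order $t^{1/(1-\lambda)}$.
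\end{abstract}

\section{Introduction}

This paper deals with the large time behaviour of coagulating systems in which some pairs of particles never merge. The main example is a cloud of drops settling under gravity. A drop collects those that it overtakes, so two drops of the same size do not meet.

\smallskip
A particle is described by its size (or mass) $y>0$, and two particles of sizes $y$ and $z$ merge into one of size $y+z$ at rate $K(y,z)$. At the mean field level, the size distribution $f$ solves Smoluchowski's equation
\begin{equation}\label{smol}
\partial_t f(x)=\frac12\int_0^x K(y,x-y)f(y)f(x-y)\,dy-f(x)\int_0^\infty K(x,y)f(y)\,dy .
\end{equation}
We use it in the weak form, which makes sense for measures,
\begin{equation}\label{weak}
\frac{d}{dt}\int\phi\,df_t=\frac12\iint K\,\Delta\phi\,df_t\,df_t,\qquad
\Delta\phi(y,z):=\phi(y+z)-\phi(y)-\phi(z),
\end{equation}
and we normalize the total mass $\int x\,df_t$ to be $1$. Throughout the paper,
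\begin{equation}\label{H}
\begin{array}{l}
K:(0,\infty)^2\to[0,\infty)\ \hbox{is continuous, symmetric, not identically zero,}\\
\hbox{and homogeneous of degree }\lambda<1 .
\end{array}
\end{equation}
For spheres whose settling speed is proportional to a power $y^\alpha$ of their mass, the kernel is
\begin{equation}\label{sed}
K_{S}(y,z)=(y^{1/3}+z^{1/3})^2\,|y^\alpha-z^\alpha|,\qquad \lambda=2/3+\alpha .
\end{equation}
It satisfies (\ref{H}) for $0<\alpha<1/3$, and in particular for a quadratic drag law, which gives $\alpha=1/6$. We refer to \cite{WBFH,HNS} for the physics of aggregation by differential sedimentation. Two simpler examples are
\begin{equation}\label{toy}
K(y,z)=|y-z|^\lambda,\qquad K(y,z)=(y-z)^2(y+z)^{\lambda-2},\qquad 0<\lambda<1 .
\end{equation}

The scaling hypothesis \cite{vDE,A} predicts that for large times the solutions look like
\begin{equation}\label{ss}
s(t)^{-2}\,g\big(x/s(t)\big),\qquad s(t):=\big((1-\lambda)t\big)^{1/(1-\lambda)} .
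\end{equation}
This prediction contains three separate assertions.
\begin{itemize}
\item {\bf Existence.} There is a profile $g$ of mass one for which (\ref{ss}) solves (\ref{smol}).
\item {\bf Growth law.} The mass of a general solution is carried by sizes of order $s(t)$.
\item {\bf Convergence.} After rescaling, a general solution tends to such a profile.
\end{itemize}

Convergence is known for the solvable kernels \cite{MP} and for small bounded perturbations of the constant kernel \cite{CT}. Existence was proved by Fournier and Lauren\c{c}ot \cite{FL} and by Escobedo, Mischler and Rodriguez Ricard \cite{EMR}, together with moment estimates which express the growth law; see also \cite{EM}. These works treat families of kernels modelled on $y^\mu z^\nu+y^\nu z^\mu$, which are positive everywhere. Niethammer and Vel\'azquez \cite{NV} construct profiles under an upper bound on $K$ alone, but those profiles have infinite mass. For kernels vanishing on the diagonal and of degree larger than one, Cristian, Niethammer and Vel\'azquez \cite{CNV} prove instantaneous gelation. To our knowledge, neither the existence of a profile of finite mass nor the growth law was known for (\ref{sed}) or (\ref{toy}).

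The lower bound on $K$ has a precise role in \cite{FL,EMR,EM}. It forces particles of comparable sizes to collide, so that mass cannot stay at sizes much smaller than $s(t)$. This is false when $K(y,y)=0$, since every Dirac mass is then a stationary solution. There are such solutions at every scale, and a general solution could be delayed near them infinitely many times.

\smallskip
In Section~2 we establish the first assertion for every kernel (\ref{H}) which is bounded by a power less than one of the larger size (Theorem~\ref{th:exist}). The kernel may vanish on the diagonal, near it, or anywhere else. We work directly with the equation for the profile. In that equation, a collision between two sizes bounds the profile from below on an interval which is long enough to contain new colliding pairs. This yields a closed quadratic inequality, which replaces the lower bound on $K$.

In Section~3 we establish the second assertion for kernels comparable to $(y+z)^{\lambda-\kappa}|y-z|^\kappa$, with $0<\lambda<1$ and $0<\kappa<4-2\lambda$ (Theorem~\ref{th:growth}). This covers (\ref{sed}) and (\ref{toy}). The Dirac masses turn out to be the only exceptions, and the constants in the growth law do not depend on the initial datum.

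\smallskip
We prove nothing about uniqueness of the profile or convergence to it. Two more specific questions are left open.

\smallskip\noindent
{\bf Open question 1.} Does the growth law hold for all non-Dirac initial data when $\kappa\ge4-2\lambda$?

\smallskip\noindent
{\bf Open question 2.} Is there a profile of finite mass for every kernel (\ref{H}) which is at most linear in the larger size? See \cite{BNV} for a class of kernels which are asymptotically linear in the larger size.

\section{The general case: existence of self-similar solutions}

\begin{theo}\label{th:exist}
Assume (\ref{H}), and assume that for some $\beta<1$ and $C_K>0$
\begin{equation}\label{upper}
K(y,z)\le C_K\,y^\beta z^{\lambda-\beta}\qquad\hbox{for }0<z\le y .
\end{equation}
Then there is a function $g\ge0$ such that $\int_0^\infty xg\,dx=1$ and
\begin{equation}\label{profile}
x^2g(x)=\int_0^x\!\!\int_{x-y}^\infty y\,K(y,z)\,g(y)\,g(z)\,dz\,dy\qquad\hbox{for a.e. }x>0 .
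\end{equation}
It satisfies
\begin{equation}\label{gbounds}
\int_0^a xg\,dx\le C\,a^{1-\lambda}\quad\forall\,a>0,\qquad
\int_0^\infty x^pg\,dx<\infty\quad\forall\,p>\lambda ,
\end{equation}
and (\ref{ss}) solves (\ref{weak}) for all $t>0$ and $\phi\in C^1_c(0,\infty)$.
\end{theo}

Condition (\ref{upper}) becomes weaker as $\beta$ increases, so we assume $\lambda\le\beta<1$. It cannot be relaxed to any $\beta>1$, see Remark~\ref{rk:sharp}.

It is convenient to take the mass distribution $\mu=xg\,dx$ as the unknown. Then (\ref{profile}) reads
\begin{equation}\label{fix}
\mu=J_\mu\,\frac{dx}{x},\qquad
J_\mu(x):=\iint\frac{K(y,z)}{z}\,\one_{\{y\le x<y+z\}}\,\mu(dy)\,\mu(dz).
\end{equation}
If $\mu$ has no atoms, we can order the two sizes and write
\begin{equation}\label{JGamma}
J_\mu(x)=\int\big(z\,\one_{\{z\le x<y+z\}}+y\,\one_{\{y\le x<y+z\}}\big)\,d\Gamma,
\qquad d\Gamma:=\frac{K(y,z)}{yz}\,\one_{\{z<y\}}\,\mu(dy)\mu(dz).
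\end{equation}
We fix three numbers which depend only on $K$:
$$
\rho:=\inf\{y\ge1:\ K(y,1)>0\},\qquad q:=\rho+\frac12,\qquad r\in\Big(1,\frac{\rho+1}{q}\Big).
$$
For $\Gamma$-almost every $(y,z)$ we have $y\ge\rho z$, that is
\begin{equation}\label{ratio}
y+z\ge(\rho+1)\,z .
\end{equation}

\subsection{A truncated problem}

\begin{lem}\label{lem:trunc}
For every integer $k\ge qr$ there are a probability measure $\mu_k=u_k\,dx/x$ on $\Lambda_k:=[1/k,k]$ and a number $p_k>0$ such that
\begin{equation}\label{trunc}
u_k=J_{\mu_k}+p_k\,\one_{[1/k,\,q/k]}\qquad\hbox{a.e. on }\Lambda_k .
\end{equation}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:trunc}.}
For a probability measure $\mu$ on $\Lambda_k$, set $Z_\mu:=\int_{\Lambda_k}J_\mu\,dx/x$ and
$$
\mathcal T\mu:=\Big(\frac{J_\mu\,\one_{\Lambda_k}}{\max(1,Z_\mu)}+\frac{(1-Z_\mu)_+}{\log q}\,\one_{[1/k,\,q/k]}\Big)\frac{dx}{x}.
$$
This is again a probability measure on $\Lambda_k$. For $\psi\in C(\Lambda_k)$, the quantity $\int_{\Lambda_k}\psi J_\mu\,dx/x$ is the integral against $\mu\otimes\mu$ of the continuous function
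$$
(y,z)\mapsto \frac{K(y,z)}{z}\int_y^{\min(y+z,k)}\psi\,\frac{dx}{x}.
$$
Hence $\mathcal T$ is weakly continuous, and it has a fixed point $\mu_k$ by the Schauder--Tychonoff theorem.

Let $M(x):=\mu_k([1/k,x])$. Since $K(y,z)/z$ is bounded on $\Lambda_k^2$, we have $J_{\mu_k}\le C_kM$. If $Z_{\mu_k}\ge1$, it follows that $M(x)\le kC_k\int_{1/k}^xM$, so that $M\equiv0$ by Gronwall's lemma. This is impossible. Thus $Z_{\mu_k}<1$, which gives (\ref{trunc}). \qed

\subsection{The estimate at small sizes}

The next lemma uses only (\ref{H}).

\begin{lem}\label{lem:small}
There is a constant $C$, independent of $k$, such that $\mu_k((0,a])\le C\,a^{1-\lambda}$ for all $a>0$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:small}.}
Let $\Gamma$ be associated with $\mu_k$, and define
$$
w(a):=\int z\,\one_{\{z\le a,\ qa<y+z\}}\,d\Gamma .
$$
We have $w(a)=0$ for $a<1/k$. For $1/k\le a\le r$ the interval $[a,qa]$ lies in $\Lambda_k$, so (\ref{JGamma}) and (\ref{trunc}) give
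\begin{equation}\label{ulow}
u_k\ge w(a)\qquad\hbox{a.e. on }[a,qa].
\end{equation}

\smallskip\noindent{\sl Step 1. A quadratic inequality.}
Set
$$
\Omega:=\{(y,z):\ 1<z<y<q,\ z<r,\ y+z>qr\},\qquad
c_0:=\iint_\Omega\frac{K(y,z)}{y^2z}\,dy\,dz .
$$
By continuity of $K$ there is $y_0\in(\rho,q)$ with $K(y_0,1)>0$. Since $y_0+1>qr$, all points $(y,z)$ near $(y_0,1)$ with $z>1$ belong to $\Omega$. Therefore $c_0>0$. Restricting the integral which defines $w(ra)$ to $a\Omega$, and using homogeneity, we find that for $a>0$ and $b\ge0$
\begin{equation}\label{quad}
u_k\ge b\ \hbox{ a.e. on }[a,qa]\qquad\Longrightarrow\qquad w(ra)\ge c_0\,a^{\lambda-1}b^2 .
\end{equation}
Let $W(a):=c_0\,(ra)^{\lambda-1}w(a)$. By (\ref{ulow}) and (\ref{quad}),
\begin{equation}\label{ric}
W(a)^2\le W(ra)\qquad\hbox{for }1/k\le a\le1 .
\end{equation}
For $a\in[1,r]$, (\ref{ulow}) gives $w(a)\log q\le1$, because $\mu_k$ has mass one. Hence $W\le\max(1,c_0/\log q)$ on $[1,r]$. By (\ref{ric}) and induction, the same bound holds on $(0,r]$, so that
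\begin{equation}\label{wbound}
w(a)\le C\,a^{1-\lambda}\qquad\hbox{for }0<a\le r .
\end{equation}
Applying (\ref{quad}) with $a=1/k$ and $b=p_k$, we also obtain $p_k\le C\,k^{\lambda-1}$.

\smallskip\noindent{\sl Step 2. From $w$ to the mass.}
Let $a\le1/2$. From (\ref{JGamma}) and $y\log(1+z/y)\le z$,
$$
\int_a^{2a}J_{\mu_k}\,\frac{dx}{x}\le2\int z\,\one_{\{z\le2a,\ y+z>a\}}\,d\Gamma .
$$
Consider a pair $(y,z)$ which contributes to the right hand side. The interval $[z,y+z]$ meets $[a,2a]$. By (\ref{ratio}), it contains an interval $[b_0,(\rho+1)b_0]$ which still meets $[a,2a]$. Every $b\in[b_0,rb_0]$ then satisfies $z\le b$ and $qb<y+z$, and lies in $[a/(\rho+1),2ra]$. By Fubini's theorem and (\ref{wbound}),
$$
\int_a^{2a}J_{\mu_k}\,\frac{dx}{x}\le\frac{2}{\log r}\int_{a/(\rho+1)}^{2ra}w(b)\,\frac{db}{b}\le C\,a^{1-\lambda}.
$$
Summing over dyadic intervals, we get $\int_0^aJ_{\mu_k}\,dx/x\le Ca^{1-\lambda}$ for $a\le1$. The last term of (\ref{trunc}) contributes to $\mu_k((0,a])$ only if $a\ge1/k$, and then by at most $p_k\log q\le Ca^{1-\lambda}$. The case $a\ge1$ is trivial. \qed

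\subsection{Proof of Theorem \ref{th:exist}}

\noindent{\sl Step 1. Moments.}
Write $m_\theta:=\int x^\theta\,d\mu_k$. By Lemma~\ref{lem:small}, $m_\theta$ is bounded uniformly in $k$ for $\lambda-1<\theta\le0$, and in particular for $\theta=\lambda-\beta$. For $\theta>0$, (\ref{trunc}), (\ref{JGamma}) and (\ref{upper}) give
\begin{align*}
m_\theta&\le1+\frac1\theta\int\big((y+z)^{1+\theta}-y^{1+\theta}-z^{1+\theta}\big)\,d\Gamma\\
&\le1+C_\theta\int y^\theta z\,d\Gamma\ \le\ 1+C_\theta\,C_K\,m_{\theta-(1-\beta)}\,m_{\lambda-\beta}.
\end{align*}
We apply this successively with $\theta=j(1-\beta)$, $j=1,2,\dots$, and interpolate. It follows that $m_\theta$ is bounded uniformly in $k$ for every $\theta>\lambda-1$.

\smallskip\noindent{\sl Step 2. Passing to the limit.}
By Step 1, a subsequence of $(\mu_k)$ converges weakly to a probability measure $\mu$ on $(0,\infty)$, which inherits the moment bounds and the bound of Lemma~\ref{lem:small}. Let $\psi\in C_c(0,\infty)$. For $k$ large, (\ref{trunc}) gives
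\begin{equation}\label{limit}
\int\psi\,d\mu_k=\iint F\,d\mu_k\,d\mu_k,\qquad F(y,z):=\frac{K(y,z)}{z}\int_y^{y+z}\psi\,\frac{dx}{x}.
\end{equation}
The function $F$ is continuous and vanishes when $\max(y,z)$ is small. The inner integral is at most $C\min(1,z/y)$ in absolute value, so $|F|\le CK/\max(y,z)$. With (\ref{upper}) and $\beta<1$, this gives
$$
|F(y,z)|\le C\,(y^{\lambda-\beta}+z^{\lambda-\beta}).
$$
Since $\lambda-\beta>\lambda-1$, Step 1 shows that $\iint|F|^{1+\eta}d\mu_k\,d\mu_k$ is bounded for some $\eta>0$. We may therefore pass to the limit in (\ref{limit}), and $\mu$ solves (\ref{fix}). Thus $g:=J_\mu/x^2$ satisfies (\ref{profile}) and (\ref{gbounds}).

Finally, let $\phi\in C_c^1(0,\infty)$. Multiplying (\ref{profile}) by $(\phi/x)'$ and integrating, we get
$$
\int(x\phi'-\phi)\,g\,dx=\frac12\iint K\,\Delta\phi\;g(y)g(z)\,dy\,dz .
$$
Applied to $\phi(s(t)\,\cdot)$, this is (\ref{weak}) for the function (\ref{ss}), because $s'=s^\lambda$. \qed

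\begin{rem}\label{rk:sharp}\rm
Suppose that (\ref{H}) holds and that $K(y,z)\ge c\,y^\beta z^{\lambda-\beta}$ for $y\ge Rz$, with $\beta>1$. Then no probability measure solves (\ref{fix}). This is a stationary form of the instantaneous gelation of \cite{vD,CdC}.

Indeed, the support of a solution cannot be compact in $(0,\infty)$, by the Gronwall argument of Lemma~\ref{lem:trunc}. It cannot accumulate at $0$ and have a largest element $b$, because collisions between sizes near $b$ and small sizes would make $J_\mu$ positive to the right of $b$. So it is unbounded. Now restrict $z$ to a fixed compact set of positive measure, and $y$ to $[a,\infty)$. For large $a$, (\ref{fix}) gives $\mu([a,\infty))\ge c'a^{\beta-1}\mu([a,\infty))$, a contradiction.
\end{rem}

\section{The case $K\asymp(y+z)^{\lambda-\kappa}|y-z|^\kappa$: the growth law}

In addition to (\ref{H}), we now assume that $0<\lambda<1$ and that for some $\kappa>0$ and $C_K\ge1$
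\begin{align}
C_K^{-1}\,y^{\lambda-\kappa}(y-z)^\kappa\le K(y,z)&\le C_K\,y^{\lambda-\kappa}(y-z)^\kappa&&\hbox{for }z\le y,\label{K1}\\
|\partial_yK(y,z)|&\le C_K\,y^{\lambda-1}&&\hbox{for }2z\le y.\label{K2}
\end{align}
The kernel (\ref{sed}) has $\kappa=1$, and the kernels (\ref{toy}) have $\kappa=\lambda$ and $\kappa=2$. We often use that $K(y,z)\le Cy^\lambda$ for $z\le y$, and that $K(y,z)\ge cy^\lambda$ for $2z\le y$.

By a {\it solution} we mean a family $(f_t)_{t\ge0}$ of nonnegative measures on $(0,\infty)$, with $\sup_t\int df_t<\infty$ and $\int x\,df_t=1$, which satisfies the time integrated form of (\ref{weak}) for all bounded Borel functions $\phi$. Such a family is Lipschitz continuous in total variation. A solution exists and is unique, for instance, when $\int(1+x^2)\,df_0<\infty$, see \cite{N}; we do not use this fact. Differential relations below hold for almost every $t$.

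\begin{theo}\label{th:growth}
Assume (\ref{K1}) and (\ref{K2}), with $0<\lambda<1$ and $0<\kappa<4-2\lambda$. For every $\eps>0$ there is $R=R(\eps,K)$ such that every solution whose initial datum is not a Dirac mass satisfies
\begin{equation}\label{tight}
\liminf_{t\to\infty}\int_{[s(t)/R,\ R\,s(t)]}x\,df_t\ \ge\ 1-\eps .
\end{equation}
If moreover $\int x^2\,df_0<\infty$, then for all large $t$
\begin{equation}\label{M2}
c\,t^{1/(1-\lambda)}\le\int x^2\,df_t\le C\,t^{1/(1-\lambda)},
\end{equation}
where $c,C>0$ depend only on $K$.
\end{theo}

The proof compares the delays of the solution at successive scales. Suppose that the mass reaches size $X$ at time $\Sigma X^{1-\lambda}$, with $\Sigma$ large. The particles which were absorbed on the way cannot have been too small, and this prevents the distribution from being too narrow (Lemma~\ref{lem:width}). Its width produces a few large particles (Lemma~\ref{lem:eject}), and these absorb the others (Lemma~\ref{lem:sweep}). The resulting delay is of order $\Sigma^\gamma$ with $\gamma<1$, so the delays cannot build up.

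\subsection{Notation and first estimates}

For $a>0$ and $0<\delta<1$ we set
$$
G(a,t):=\int_{[a,\infty)}x\,df_t,\qquad N(a,t):=f_t([a,\infty)),\qquad P(a,t):=\int_{[a,\infty)}x^\lambda\,df_t,
$$
$$
I(a,t):=\frac12\iint_{\{y,z<a\le y+z\}}K\,df_t\,df_t,\qquad
D_\delta(t):=\iint_{[\delta,1/\delta]^2}|y-z|^\kappa\,df_t\,df_t .
$$
Thus $I(a,t)$ is the rate at which new particles of size at least $a$ are created. Note that $N(a,t)\le1/a$ and $P(a,t)\le a^{\lambda-1}$. The test functions $x\one_{\{x<a\}}$ and $\one_{\{x\ge a\}}$ give
\begin{align}
\partial_tG(a,t)&=\iint_{\{z<a\le y+z\}}z\,K\,df_t\,df_t\ \ge\ 0,\label{dG}\\
\partial_tN(a,t)&=I(a,t)-\frac12\iint_{\{y,z\ge a\}}K\,df_t\,df_t .\label{dN}
\end{align}
If $\phi$ is bounded, Lipschitz, and equal to a multiple of $x$ on $(0,a]$, then $|\Delta\phi|\le2\,{\rm Lip}(\phi)\min(y,z)\one_{\{y+z>a\}}$. Hence
\begin{equation}\label{lip}
\Big|\frac{d}{dt}\int\phi\,df_t\Big|\le C\,{\rm Lip}(\phi)\,a^{\lambda-1}.
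\end{equation}

The upper bound on the sizes is a standard moment estimate.

\begin{lem}\label{lem:up}
Let $\omega(a):=2\int x^2(a+x)^{-1}df_0$, which decreases to $0$ as $a\to\infty$. There is $C_0=C_0(K)\ge1$ such that
$$
G(a,t)\le\omega(a)+C_0\,t\,a^{\lambda-1},\qquad
\Big(\int x^2df_t\Big)^{1-\lambda}\le\Big(\int x^2df_0\Big)^{1-\lambda}+C_0\,t .
$$
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:up}.}
Let $\psi(x):=ax/(a+x)$ and $\Phi:=\int x\psi\,df_t=a-a\int\psi\,df_t$. We have
$$
0\le\Delta(x\psi)=\frac{a^2yz}{a+y+z}\Big(\frac1{a+y}+\frac1{a+z}\Big)\le\frac{2a\,yz}{a+y+z},
$$
so that $K\Delta(x\psi)\le Cyz\,(\psi(y)^\lambda+\psi(z)^\lambda)$. By Jensen's inequality, $\Phi'\le C\Phi^\lambda\le Ca^\lambda$. The first estimate follows from $G(a,t)\le2\Phi/a$. For the second, integrate $\Phi'\le C\Phi^\lambda$ and let $a\to\infty$. \qed

\medskip
In the next lemma we keep only pairs on which the kernel is not degenerate, in order to close a superlinear differential inequality. This device is used in \cite{EMb} for rates depending on velocities.

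\begin{lem}\label{lem:sweep}
Let $\eps\in(0,1)$, $b\ge2a$, and suppose that $G(a,T)\le1-\eps$. Then, with constants depending only on $\eps$ and $K$, we have for $0\le t\le t'\le T$
\begin{align}
\int_0^TP(b,\cdot)&\le C,\label{sw1}\\
N(b,t')&\ge c\,\Big(N(b,t)+\int_t^{t'}I(b,\cdot)\Big),\label{sw2}\\
(T-t)\,N(b,t)^{1-\lambda}&\le C .\label{sw3}
\end{align}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:sweep}.}
Keeping only $y\ge b$ in (\ref{dG}), we get $\partial_tG(a,t)\ge cP(b,t)(1-G(a,t))$. Hence $\eps\le\exp(-c\int_0^TP)$, which is (\ref{sw1}). By (\ref{dN}), $\partial_tN\ge I-CPN$ at the level $b$, and (\ref{sw2}) follows from Gronwall's lemma.

Let $Y(t):=\int_{[b,\infty)}x^{1-\lambda}df_t$. This test function is admissible by truncation and dominated convergence. A collision with $z<a$ and $y\ge b$ increases $Y$ by at least $czy^{-\lambda}$ and has rate at least $cy^\lambda$. A collision with $b\le z\le y$ decreases $Y$ by at most $z^{1-\lambda}$. The other collisions do not decrease it. Therefore
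$$
Y'\ge c\,\eps\,N(b,\cdot)-C\,P(b,\cdot)\,Y\qquad\hbox{on }[0,T].
$$
Fix $t<T$ with $N(b,t)>0$, and put $Z(t'):=\int_t^{t'}N(b,\cdot)$. Then $Y\ge cZ$ on $[t,T]$ by (\ref{sw1}), while $Y\le N(b,\cdot)^\lambda$ by H\"older's inequality. Thus $Z'\ge cZ^{1/\lambda}$. With $\tau:=(T-t)/2$, integration over $[t+\tau,T]$ gives $Z(t+\tau)\le C\tau^{-\lambda/(1-\lambda)}$. On the other hand, $Z(t+\tau)\ge c\tau N(b,t)$ by (\ref{sw2}). This proves (\ref{sw3}). \qed

\subsection{Production of large particles}

\begin{lem}\label{lem:eject}
Let $0<\delta<1$, and suppose that $f_t([\delta,1/\delta])\ge\delta$ for all $t\in[t_1,t_2]$. Then
$$
\int_{t_1}^{t_2}D_\delta\,dt\le C\int_{t_1}^{t_2+1}I(2/\delta,t)\,dt,\qquad C=C(\delta,K).
$$
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:eject}.}
All constants depend only on $\delta$ and $K$. It is enough to find $h\in(0,1/2]$ such that for every $t_0\in[t_1,t_2]$
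\begin{equation}\label{local}
\int_{t_0}^{t_0+h}D_\delta\,dt\le C\int_{t_0}^{t_0+2h}I(2/\delta,t)\,dt,
\end{equation}
since we can then sum over $t_0=t_1,t_1+h,\dots$

\smallskip\noindent{\sl Step 1. A populated interval.}
Let $\eta:=\delta/4$. Some interval of length $\eta/2$, with left endpoint in $[\delta,1/\delta]$, has $f_{t_0}$-measure at least $2c>0$. Let $E=[b,b+\eta]$ be the concentric interval of twice the length, so that $\delta/2\le b\le1/\delta$. By (\ref{lip}) applied to a cutoff function, there is $h\in(0,1/2]$ such that $f_t(E)\ge c$ for $t\in[t_0,t_0+2h]$.

\smallskip\noindent{\sl Step 2. Induction on the size.}
Let $a_j:=2/\delta-j\eta$ for $0\le j\le j_*$, where $j_*$ is defined by $a_{j_*}\in[b+2\eta,b+3\eta)$. Set $I_j:=I(a_j,t)$ and, for $j\ge1$, $n_j:=f_t([a_j,a_{j-1}))$. If $y\in[a_j,a_{j-1})$ and $z\in E$, then $y,z<a_{j-1}\le y+z$ and $y-z\ge\eta$. By (\ref{K1}),
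\begin{equation}\label{nj}
n_j\le C\,I_{j-1}.
\end{equation}
Subtracting (\ref{dN}) at the levels $a_j$ and $a_{j-1}$, and using $P(a_j,t)\le C$, we get $n_j'\ge I_j-I_{j-1}-Cn_j$. Hence $I_j\le n_j'+CI_{j-1}$. Multiply by $\zeta^j$, where $\zeta(t):=t_0+2h-t\le1$, and integrate by parts on $[t_0,t_0+2h]$. The boundary term is nonpositive, so by (\ref{nj})
$$
\int\zeta^jI_j\le j\int\zeta^{j-1}n_j+C\int\zeta^jI_{j-1}\le C\int\zeta^{j-1}I_{j-1}.
$$
Since $j_*\le8/\delta^2$, we deduce
\begin{equation}\label{sumI}
\sum_{j=0}^{j_*}\int_{t_0}^{t_0+h}I_j\,dt\le C\int_{t_0}^{t_0+2h}I_0\,dt .
\end{equation}

\smallskip\noindent{\sl Step 3. Conclusion.}
Integrating $|y-z|^\kappa\le C(|y-x|^\kappa+|z-x|^\kappa)$ over $x\in E$, we get
$$
D_\delta\le C\iint_{\{y\in[\delta,1/\delta],\ x\in E\}}|y-x|^\kappa\,df_t\,df_t .
$$
The part $y\ge a_{j_*}$ is at most $C\sum_jn_j$. In the remaining part, $x,y<a_{j_*}\le b+\delta\le x+y$, so this part is at most $CI_{j_*}$ by (\ref{K1}). Now (\ref{local}) follows from (\ref{nj}) and (\ref{sumI}). \qed

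\subsection{A lower bound on the width of the distribution}

Particles of size about $1$ which grow by absorbing particles of size at least $\xi$ should acquire a spread of order at least $\sqrt\xi$. The next lemma gives a form of this statement which remains valid over long times. We put $\sigma:=\max(\kappa,1)$.

\begin{lem}\label{lem:width}
Let $B\ge2$, $m\in(0,1)$ and $\delta:=m/(8B)$. Let $0<\xi<1/2$ and $L\ge1$, and suppose that
$$
\int_{[\xi,1/2]}x\,df_0\ge m,\qquad\int_{[1,B]}x\,df_t\ge m\quad\forall\,t\in[0,2L].
$$
Then
$$
\int_0^{2L}D_\delta\,dt\ge c\,\min\big(\xi^{1/2},\,L\,\xi^{\sigma/2}\big),\qquad c=c(B,m,K)>0 .
$$
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:width}.}
All constants depend only on $B$, $m$ and $K$, and we write $D=D_\delta$.

\smallskip\noindent{\sl Step 1. Consequences of the hypotheses.}
We have $f_t([1,B])\ge m/B$ on $[0,2L]$. Therefore
\begin{equation}\label{far}
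f_t(E)\le C\,D(t)\quad\hbox{if $E\subset[\delta,1/\delta]$ is at distance at least $1/4$ from $[1,B]$.}
\end{equation}
Let $d(t):=1-G(\delta,t)$. Keeping only $y\in[1,B]$ in (\ref{dG}) gives $d'\le-cd$. Together with (\ref{sw1}) for $a=2B$, this yields
\begin{equation}\label{integrable}
\int_0^{2L}\big(d(t)+P(1/\delta,t)\big)\,dt\le C .
\end{equation}
Next, apply (\ref{lip}) to a function $0\le\phi\le x$ which equals $x$ on $(0,1/2]$ and vanishes beyond $3/4$. Since the mass below $\xi$ does not increase, there is $h\in(0,1]$ such that $\int_{[\xi,3/4]}x\,df_t\ge m/2$ for $t\le h$. By (\ref{far}),
\begin{equation}\label{dust}
\int_{\{\xi\le z<\delta\}}z\,df_t\ge\frac m2-C\,D(t)\qquad\hbox{for }t\le h .
\end{equation}

\smallskip\noindent{\sl Step 2. A measure of the width.}
Let $\ell:=\sqrt\xi$ and $H(u):=\sqrt{u^2+\ell^2}-\ell$. This function is even and convex, and
$$
0\le H(u)\le|u|,\qquad uH'(u)\le2H(u),\qquad H(u)\ge\ell/3\ \hbox{ for }|u|\ge\ell .
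$$
Set $\mathcal R(u,z):=H(u+z)-H(u)-zH'(u)\ge0$. The quotient $\mathcal R(u,z)/z$ increases with $z>0$, and $H''\ge5^{-3/2}/\ell$ on $[-2\ell,2\ell]$. Since $\xi=\ell^2\le\ell$,
\begin{equation}\label{rem}
\mathcal R(u,z)\ge c\,\ell\,z\qquad\hbox{for }|u|\le\ell,\ z\ge\xi .
\end{equation}
Choose a Lipschitz function $0\le\chi\le1$, equal to $1$ on $[1/2,2B]$ and supported in $[1/4,3B]$. Define
$$
V(t):=\iint\chi(x)\chi(y)H(y-x)\,df_t(x)\,df_t(y),\qquad\phi_x(y):=\chi(y)H(y-x).
$$
By H\"older's inequality when $\kappa\ge1$, and because $|y-x|\le3B$ when $\kappa<1$,
\begin{equation}\label{VD}
V^\sigma\le C\,D .
\end{equation}
The kernel vanishes on the diagonal, so
$$
V'=2\int\chi(x)\iint_{\{z<y\}}K(y,z)\,\Delta\phi_x(y,z)\,df_t(y)\,df_t(z)\,df_t(x).
$$

\smallskip\noindent{\sl Step 3. A lower bound on $V'$.}
The pairs with $\delta\le z<y\le1/\delta$ contribute at least $-CD$, by (\ref{K1}). For $y>1/\delta$ we have $\Delta\phi_x=-\phi_x(z)$, and the contribution is at least $-CP(1/\delta,t)V$. For the remaining pairs $z<\delta\le1/8$, so $\phi_x(z)=0$ and
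\begin{equation}\label{three}
\Delta\phi_x=\big(\chi(y+z)-\chi(y)\big)H(y+z-x)+\chi(y)\,z\,H'(y-x)+\chi(y)\,\mathcal R(y-x,z).
\end{equation}

The first term of (\ref{three}) is bounded by $Cz$ for $x$ in the support of $\chi$. It vanishes unless $y\in[1/8,1/2]\cup[2B-1/8,3B]$. By (\ref{far}), it contributes at least $-CD$.

For the second term, let $v(y):=\int_{\{z<\delta\}}zK(y,z)\,df_t(z)$. By (\ref{K2}), $|v(y)-v(x)|\le C\,d(t)\,|y-x|$ on the support of $\chi$. As $H'$ is odd, this term contributes
$$
\iint\chi(x)\chi(y)\,H'(y-x)\,\big(v(y)-v(x)\big)\,df_t\,df_t\ \ge\ -C\,d(t)\,V .
$$

The third term is nonnegative. By (\ref{rem}), it contributes at least
$$
c\,\ell\,\Big(\int_{\{\xi\le z<\delta\}}z\,df_t\Big)\ (f_t\otimes f_t)\big(\{x,y\in[1,B],\ |y-x|\le\ell\}\big).
$$
The last factor is at least $(m/B)^2-3V/\ell$. Both factors are nonnegative, so by (\ref{dust}) this contribution is at least $c\ell-CV-CD$ for $t\le h$.

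\smallskip\noindent{\sl Step 4. Conclusion.}
We have shown that on $[0,2L]$
$$
V'\ge c\,\ell\,\one_{\{t\le h\}}-C\,D-C\big(d(t)+P(1/\delta,t)+\one_{\{t\le h\}}\big)V .
$$
By (\ref{integrable}) and Gronwall's lemma, $V(t)\ge c\ell-C\int_0^{2L}D$ for $t\in[L,2L]$. So either $\int_0^{2L}D\ge c\ell$, or $V\ge c\ell$ on $[L,2L]$. In the second case, (\ref{VD}) gives $\int_0^{2L}D\ge cL\ell^\sigma$. \qed

\subsection{Proof of Theorem \ref{th:growth}}

Fix $\eps\in(0,1/100]$ and define
$$
S(a):=\inf\{t\ge0:\ G(a,t)\ge1-\eps\},\qquad
\gamma:=\max\Big(\frac12,\ \frac\sigma2-1+\lambda\Big).
$$
The function $S$ is nondecreasing and vanishes for small $a$. The assumption $\kappa<4-2\lambda$ means that $\gamma<1$. We shall bound $S(a)/a^{1-\lambda}$ for large $a$.

\smallskip\noindent{\sl Step 1. $S(a)$ is finite for every $a$.}
Suppose that $S(a)=\infty$. Letting $T\to\infty$ in (\ref{sw3}), we find $N(b,\cdot)\equiv0$ for all $b\ge2a$. Then $I(b,\cdot)=0$ a.e.\ by (\ref{sw2}). Since $f_0$ is not a Dirac mass, we can choose $\delta\in(0,1)$ with $\delta\le1/a$ such that $f_t([\delta,1/\delta])\ge\delta$ and $D_\delta(t)>0$ for all small $t$. This contradicts Lemma~\ref{lem:eject}.

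\smallskip\noindent{\sl Step 2. From one scale to the next.}
Let $c_1:=1/(8C_0)$, and choose $X_0$ with $\omega(X_0)\le1/200$. Let $X\ge X_0$, $A\ge16$, $\Sigma\ge1$ and $\xi:=(c_1/\Sigma)^{1/(1-\lambda)}<1/2$. We claim that if
\begin{equation}\label{hyp}
S(a)\le\Sigma\,a^{1-\lambda}\qquad\hbox{for }a=\xi X\hbox{ and for }a=8X,
\end{equation}
then
\begin{equation}\label{rec}
S(AX)\le\big(C_1\Sigma+C_A\Sigma^\gamma\big)\,X^{1-\lambda}.
\end{equation}
Here $C_1$ depends only on $\eps$ and $K$, and $C_A$ depends also on $A$.

The image of $Xf_{X^{1-\lambda}t}$ under $x\mapsto x/X$ is again a solution. We may thus assume that $X=1$ and $\omega(1)\le1/200$. By Lemma~\ref{lem:up}, $G(1,c_1)<1/2$. By (\ref{hyp}), $S(\xi)\le c_1$ and $t_2:=S(8)\le8\Sigma$. Hence there is a time $t_1$ with
$$
G(1,t_1)=1/2,\qquad S(\xi)\le t_1\le t_2 .
$$
Put $t_3:=10\Sigma$ and $t_4:=t_3+1$. If $S(A)\le t_4$, then (\ref{rec}) holds. Otherwise we apply Lemma~\ref{lem:sweep} with $a=A$ and $T=S(A)$. It gives
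\begin{equation}\label{SA}
S(A)\le t_4+C\,N(b,t_4)^{\lambda-1}\qquad\hbox{for every }b\ge2A,
\end{equation}
with $C$ independent of $A$ and $b$. We distinguish three cases.

\smallskip\noindent{\it Case 1: $G(2A,t_4)\ge1/50$.}
Let $R_1:=(200\,C_0t_4)^{1/(1-\lambda)}\ge1$. By Lemma~\ref{lem:up}, $G(R_1,t_4)\le1/100$. Therefore $N(2A,t_4)\ge1/(100R_1)$, and (\ref{SA}) gives $S(A)\le C_1\Sigma$.

\smallskip
In the other two cases $G(2A,t)<1/50$ for all $t\le t_4$. The mass in $[1,2A]$ is then at least $12/25$ throughout $[t_1,t_4]$. Set $B:=2A$, $m:=1/100$ and $\delta:=m/(8B)$. Lemma~\ref{lem:eject} and (\ref{sw2}) give
\begin{equation}\label{ND}
N(2/\delta,t_4)\ge c_A\int_{t_1}^{t_3}D_\delta\,dt .
\end{equation}

\smallskip\noindent{\it Case 2: the mass in $(0,1/2]$ at time $t_1$ is at least $1/50$.}
Since $t_1\ge S(\xi)$, the mass below $\xi$ is at most $1/100$. We can apply Lemma~\ref{lem:width}, starting at time $t_1$, with $L=\Sigma=c_1\xi^{\lambda-1}$. As $t_1+2\Sigma\le t_3$,
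$$
\int_{t_1}^{t_3}D_\delta\,dt\ge c_A\min\big(\xi^{1/2},\,\xi^{\sigma/2-1+\lambda}\big)=c_A\,\xi^\gamma .
$$
By (\ref{SA}) and (\ref{ND}), $S(A)\le t_4+C_A\Sigma^\gamma$.

\smallskip\noindent{\it Case 3: the mass in $(0,1/2]$ at time $t_1$ is less than $1/50$.}
Let $n(t):=f_t([1/2,2A))$. At time $t_1$ the mass in $(1/2,1)$ is at least $12/25$, so $n(t_1)\ge12/25$. At time $t_2$ the mass below $8$ is at most $\eps$, so $n(t_2)\le2\eps+1/8$. Thus $n(t_1)-n(t_2)\ge1/3$. A collision can decrease $n$ only if both sizes lie in $[1/2,2A)$, or if it takes a particle of size at least $1/2$ across the level $2A$. By (\ref{dG}),
$$
-n'(t)\le\iint_{[1/2,2A)^2}K\,df_t\,df_t+2\,\partial_tG(2A,t)\le C_AD_\delta(t)+2\,\partial_tG(2A,t).
$$
Integrating, we get $C_A\int_{t_1}^{t_2}D_\delta\ge1/3-1/25$. By (\ref{SA}) and (\ref{ND}), $S(A)\le t_4+C_A$. This completes the proof of (\ref{rec}).

\smallskip\noindent{\sl Step 3. Iteration.}
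Fix $A\ge16$ with $C_1A^{\lambda-1}\le1/4$. Since $\gamma<1$, there is $\Sigma_*=\Sigma_*(\eps,K)\ge1$ such that $C_AA^{\lambda-1}\Sigma^\gamma\le\Sigma/4$ for $\Sigma\ge\Sigma_*$. For such $\Sigma$ and for $X\ge X_0$, (\ref{hyp}) therefore implies
\begin{equation}\label{half}
S(AX)\le\frac\Sigma2\,(AX)^{1-\lambda}.
\end{equation}
By Step 1, and because $S$ vanishes near $0$, there is $\Sigma\ge\Sigma_*$ such that $S(a)\le\Sigma a^{1-\lambda}$ for all $a\le AX_0$. If this bound holds for all $a\le a_1$, with $a_1\ge AX_0$, then (\ref{half}) applies to every $X\in[X_0,a_1/8]$ and extends it to all $a\le2a_1$. Hence
$$
\bar\Sigma:=\limsup_{a\to\infty}\frac{S(a)}{a^{1-\lambda}}<\infty .
$$
For any $\Sigma>\max(\bar\Sigma,\Sigma_*)$, condition (\ref{hyp}) holds for all large $X$, so $\bar\Sigma\le\Sigma/2$ by (\ref{half}). It follows that $\bar\Sigma\le\Sigma_*/2$. Consequently
$$
G\big((t/\Sigma_*)^{1/(1-\lambda)},\,t\big)\ge1-\eps\qquad\hbox{for all large }t .
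$$
On the other hand, Lemma~\ref{lem:up} gives $\limsup_{t\to\infty}G(Rs(t),t)\le C_0R^{\lambda-1}/(1-\lambda)$. These two bounds prove (\ref{tight}) with $2\eps$ in place of $\eps$, which suffices. The lower bound in (\ref{M2}) follows from (\ref{tight}), and the upper bound from Lemma~\ref{lem:up}. \qed

\end{document}
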